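\documentclass[graybox]{svmult}

\usepackage{type1cm}
\usepackage{newtxtext}
\usepackage{newtxmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title*{A converse to the van Trees inequality for functions of eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{We show that the van Trees inequality gives the Bayes risk of every function of the eigenvectors up to a constant factor, whatever the eigenvalues are. This holds in Gaussian matrix denoising and, when the sample size exceeds the dimension by a fixed proportion, in the Gaussian covariance model. As applications, we determine the minimax rates for arbitrary eigenspaces and matrix functions, and the order of the Bayes error of arbitrary tests.}

\section{Introduction}
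The output of a spectral method is a function of eigenvectors: a principal subspace, a direction from the interior of the spectrum, a filtered matrix, or a decision. In fixed dimension and for large samples, the Fisher information tells us how well any smooth function of this kind can be estimated. In high dimensions, empirical eigenvalues move by many spacings, eigenvectors mix, and phase transitions occur. The Fisher information still yields lower bounds, through the van Trees inequality, but it is far from clear that it still gives the right answer.

We study this question in two models whose parameter $U=(u_1,\dots,u_p)$ ranges over the orthogonal group $O(p)$. Let $\Lambda=\diag(\lambda_1,\dots,\lambda_p)$ with $\lambda_1\geq\dots\geq\lambda_p$. In the covariance model, $\lambda_p>0$ and we observe a sample with law
\begin{equation}\label{eq:cov}
\mathbb{P}_U=\mathcal{N}(0,U\Lambda U^T)^{\otimes n}.
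\end{equation}
In the denoising model, $\mathbb{P}_U$ is the law of
\begin{equation}\label{eq:den}
X=U\Lambda U^T+\sigma W,
\end{equation}
where $\sigma>0$ and $W$ is a GOE matrix with variances $1$ off the diagonal and $2$ on it. The inverse Fisher information for a rotation of the pair $u_i,u_j$ is
\begin{equation}\label{eq:a}
a_{ij}=\frac{1}{n}\frac{\lambda_i\lambda_j}{(\lambda_i-\lambda_j)^2}\quad\text{in \eqref{eq:cov}},\qquad
a_{ij}=\frac{\sigma^2}{(\lambda_i-\lambda_j)^2}\quad\text{in \eqref{eq:den}},
\end{equation}
with $a_{ij}=\infty$ if $\lambda_i=\lambda_j$. We write $dU$ for the Haar probability measure, and $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the Hilbert-Schmidt and the operator norm. Building on \cite{W20}, Wahl obtained the following bound for $P_{\leq d}(U)=\sum_{i\leq d}u_iu_i^T$.

\begin{theorem}[\cite{W21}]\label{thm:W}
In both models,
\[
\inf_{\hat P}\int_{O(p)}\E_U\|\hat P-P_{\leq d}(U)\|_2^2\,dU\geq\frac13\max\sum_{i\leq d}\sum_{j>d}x_{ij},
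\]
where the maximum is over all doubly substochastic matrices with $x_{ij}\leq 2a_{ij}$.
\end{theorem}

The minimax rate for two groups of eigenvalues was found in \cite{CMW,VL}. For general spectra, upper bounds of the size predicted by the Fisher information have been proved under effective rank conditions \cite{KL}, under relative rank conditions \cite{JW,RW}, and for large samples \cite{EEM}. Recent work covers further regimes under assumptions on the shape of the spectrum \cite{HHY,SR,YY}. These results concern individual eigenvectors and spectral projectors.

The purpose of this paper is to prove a converse to the van Trees inequality as a whole. Let $\mathcal{L}$ be the Laplace operator of the Fisher metric on $O(p)$, taken with non-negative sign. We show that the Bayes risk of an \emph{arbitrary} square-integrable function $\psi$ of the eigenvectors satisfies
\[
\big\langle\psi,\mathcal{L}(I+\mathcal{L})^{-1}\psi\big\rangle\ \leq\ \inf_{\hat\psi}\int_{O(p)}\E_U|\hat\psi-\psi(U)|^2\,dU\ \leq\ C\,\big\langle\psi,\mathcal{L}(I+\mathcal{L})^{-1}\psi\big\rangle .
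\]
The left-hand side is the van Trees bound for the best choice of a vector field. No condition on $\Lambda$ is needed, and $C$ depends neither on $\psi$ nor on the dimension. In the denoising model, $C$ is absolute, and the upper bound is attained by evaluating $\psi$ at the empirical eigenvectors. In the covariance model, we need that $p/n$ stays below one, and the statement fails for $n\leq p-2$. Sharpness of Theorem \ref{thm:W} in these settings is the special case $\psi=P_{\leq d}$.

The proof does not locate any empirical eigenvalue. We smooth $\psi$ with the resolvent of $\mathcal{L}$, evaluated at the observed eigenvalues, and show that the result changes slowly under Dyson's Brownian motion. This rests on an operator inequality for $SO(3)$. The covariance model is then reached by trading degrees of freedom of the Wishart distribution against Brownian noise.

\section{A converse to the van Trees inequality}\label{sec:main}
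Let $A$ be a finite-dimensional real inner product space, and let $\psi:O(p)\to A$ satisfy $\|\psi\|^2=\int\|\psi(U)\|_A^2\,dU<\infty$. Since the signs of the eigenvectors are not identifiable, we assume the following.

\begin{description}[Type 1]
\item[(A)] {$\psi(UD)=\psi(U)$ for all $U\in O(p)$ and all diagonal $D\in O(p)$.}
\end{description}
The Bayes risk for the uniform prior is
\[
\mathcal{R}(\psi)=\inf_{\hat\psi}\int_{O(p)}\E_U\|\hat\psi-\psi(U)\|_A^2\,dU,
\]
where the estimator may depend on $\Lambda$. For $i\neq j$, let $L^{(ij)}=e_ie_j^T-e_je_i^T$ and $\partial_{ij}\phi(U)=\frac{d}{ds}\phi(U\exp(sL^{(ij)}))|_{s=0}$. Define
\begin{equation}\label{eq:V}
\mathcal{V}(\psi)=\inf_{\phi}\Big\{\|\psi-\phi\|^2+\sum_{i<j}a_{ij}\|\partial_{ij}\phi\|^2\Big\},
\end{equation}
with infimum over all smooth $\phi:O(p)\to A$ and with $\infty\cdot0=0$. If the $\lambda_i$ are distinct, then
\[
\mathcal{V}(\psi)=\big\langle\psi,\mathcal{L}(I+\mathcal{L})^{-1}\psi\big\rangle,\qquad\mathcal{L}=-\sum_{i<j}a_{ij}\partial_{ij}^2.
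\]
Finally, let $\hat U\in O(p)$ be a matrix of eigenvectors of the observed matrix, ordered by decreasing eigenvalues.

\begin{theorem}\label{thm:den}
Consider the model \eqref{eq:den}. There is an absolute constant $C$ such that, for all $p$, $\Lambda$, $\sigma$ and all $\psi$ satisfying (A),
\[
\mathcal{V}(\psi)\leq\mathcal{R}(\psi)\leq\int_{O(p)}\E_U\|\psi(\hat U)-\psi(U)\|_A^2\,dU\leq C\,\mathcal{V}(\psi).
\]
\end{theorem}

\begin{theorem}\label{thm:cov}
Consider the model \eqref{eq:cov}, and let $\gamma\in(0,1)$. There is a constant $C$ depending only on $\gamma$ such that, if $n\geq C$ and $p\leq\gamma n$, then, for all $\Lambda$ and all $\psi$ satisfying (A),
\[
\mathcal{V}(\psi)\leq\mathcal{R}(\psi)\leq C\,\mathcal{V}(\psi).
\]
\end{theorem}

\begin{remark}
The new content lies in the upper bounds. The inequality $\mathcal{V}\leq\mathcal{R}$ is the van Trees inequality with a weight \cite{BMZ,GL,J}, optimized as in \cite{T}. We include its short proof.
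\end{remark}

\begin{remark}\label{rem:minimax}
If $\psi$ is equivariant under an isometric linear action of $O(p)$ on $A$, then its posterior mean has constant risk. Hence, $\mathcal{R}(\psi)$ is also the minimax risk over $U\in O(p)$.
\end{remark}

\begin{remark}
In both models, the posterior is a Harish-Chandra--Itzykson--Zuber measure, and $\mathcal{R}(\psi)$ is the expected posterior variance of $\psi$. The upper bounds amount to the averaged Poincar\'e inequality $\mathcal{R}(\psi)\leq C\sum_{i<j}a_{ij}\|\partial_{ij}\psi\|^2$.
\end{remark}

\begin{remark}
Theorem \ref{thm:cov} is false for $n\leq p-2$. Take $\Lambda=\diag(1,\dots,1,\eta)$ and $\psi(U)=u_pu_p^T$, and let $\eta\to0$. Then $\mathcal{V}(\psi)\to0$. However, the posterior of $u_p$ becomes uniform on the unit sphere orthogonal to the data, so that $\mathcal{R}(\psi)\to1-1/(p-n)$.
\end{remark}

\begin{remark}
The estimator in Theorem \ref{thm:den} uses neither $\Lambda$ nor $\sigma$. In Theorem \ref{thm:cov}, the upper bound is proved for the posterior mean. We do not prove it for $\psi(\hat U)$.
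\end{remark}

\section{Proof of Theorems \ref{thm:den} and \ref{thm:cov}}
Up to Section \ref{sec:transfer}, the letter $C$ denotes absolute constants.

\subsection{Reduction to polynomials and the lower bound}
All quantities in the theorems are sums over the coordinates of $\psi$, so let $A=\R$. Their square roots are seminorms bounded by $2\|\psi\|$. By density, we may thus assume that $\psi$ belongs to the space $H$ of polynomials in the entries of $U$ up to some fixed degree. The group acts isometrically on $H$ by $(\pi(O)\phi)(U)=\phi(UO)$. The generators $\partial_{ij}$ are skew-adjoint with eigenvalues in $\ii\mathbb{Z}$. Hence, the operators $K_{ij}=-\partial_{ij}^2$ satisfy $0\preceq K_{ij}\preceq K_{ij}^2$. They commute with $\pi(D)$ for diagonal $D$.

The orthogonal projection onto $H$ commutes with the $\partial_{ij}$, so the infimum in \eqref{eq:V} is attained in $H$. As $H$ is finite-dimensional, $\mathcal{V}(\psi)$ is continuous in $\Lambda$. The same is true for the risks, because $\psi$ is bounded and $\mathbb{P}_U$ is continuous in total variation. We may therefore assume that $\lambda_1>\dots>\lambda_p$.

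Let $p_U$ be the density of $\mathbb{P}_U$. The scores $\partial_{ij}\log p_U$, $i<j$, are centered and uncorrelated, with variances $a_{ij}^{-1}$. Put $\phi=(I+\mathcal{L})^{-1}\psi$ and
\[
Z=\frac{1}{p_U}\sum_{i<j}a_{ij}\,\partial_{ij}(p_U\,\partial_{ij}\phi)=-\mathcal{L}\phi+\sum_{i<j}a_{ij}(\partial_{ij}\log p_U)\,\partial_{ij}\phi.
\]
Integrating by parts in $U$, we get, for every estimator with finite risk,
\begin{align*}
\int\E_U\big[(\hat\psi-\psi(U))Z\big]\,dU&=\langle\psi,\mathcal{L}\phi\rangle=\mathcal{V}(\psi),\\
\int\E_UZ^2\,dU&=\|\mathcal{L}\phi\|^2+\langle\phi,\mathcal{L}\phi\rangle=\mathcal{V}(\psi).
\end{align*}
The Cauchy-Schwarz inequality gives $\mathcal{V}(\psi)\leq\mathcal{R}(\psi)$.

\subsection{An inequality for three indices}
We treat two geometries at once, indexed by $\epsilon\in\{0,1\}$. Let $h(y)=y$ if $\epsilon=0$ and $h(y)=2\sinh(y/2)$ if $\epsilon=1$, and let $w=h^{-2}$. For $x_1>\dots>x_p$, put $w_{ij}=w(x_i-x_j)$, $\nabla_i=\partial/\partial x_i$ and
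\[
V=V(x)=\sum_{i<j}w_{ij}K_{ij},\qquad
\mathcal{A}=\sum_i\nabla_i^2+\sum_{i<j}\frac{h'}{h}(x_i-x_j)\,(\nabla_i-\nabla_j).
\]
Thus $V(x)$ is a non-negative operator on $H$, and $\mathcal{A}$ acts on functions of $x$. The next lemma is the core of the paper. Reducing the square of a generator to triples of sites is a device known from spectral gap estimates (see, e.g., \cite{Cap}).

\begin{lemma}\label{lem:key}
For $\phi\in H$, let $Q(\phi)=\|V\phi\|^2+\epsilon p\langle\phi,V\phi\rangle$. Then
\[
\sum_{i<j}w_{ij}^2\|\partial_{ij}\phi\|^2+\big|\langle\phi,(\mathcal{A}V)\phi\rangle\big|\leq C\,Q(\phi).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to triples.} Given $i<j<k$, we number the pairs $(i,j)$, $(j,k)$, $(i,k)$ by $\alpha=1,2,3$. Let $y_1$, $y_2$ and $y_3=y_1+y_2$ be the corresponding differences of the coordinates of $x$. Put $s_\alpha=h(y_\alpha)$, $c_\alpha=h'(y_\alpha)$ and
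\[
m_1=c_1s_2s_3,\qquad m_2=c_2s_1s_3,\qquad m_3=-c_3s_1s_2.
\]
The addition theorem for $h$ gives $m_1+m_2=s_3^2$, $m_1+m_3=s_2^2$ and $m_2+m_3=s_1^2$. The Casimir operator $\mathcal{C}=K_1+K_2+K_3$ commutes with each $K_\alpha$. Define
\[
b_\alpha=\langle\phi,K_\alpha\phi\rangle,\qquad d_\alpha=\langle\phi,K_\alpha(\mathcal{C}-K_\alpha)\phi\rangle.
\]
In the expansion of $V^2$, disjoint pairs contribute products of commuting non-negative operators. Two distinct pairs with a common index determine a triple. Collecting these terms with the relations for the $m_\alpha$, and using $K_{ij}^2\succeq K_{ij}$, we get
\begin{equation}\label{eq:square}
\|V\phi\|^2\geq\sum_{i<j}w_{ij}^2\|\partial_{ij}\phi\|^2+2\sum_{i<j<k}\frac{\sum_\alpha m_\alpha d_\alpha}{(s_1s_2s_3)^2}.
\end{equation}
Next, we have $h'^2=1+\epsilon h^2/4$, $h''=\epsilon h/4$ and
\[
\frac{h'}{h}(x_i-x_k)-\frac{h'}{h}(x_j-x_k)=-\frac{h(x_i-x_j)}{h(x_i-x_k)h(x_j-x_k)}.
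\]
Applying $\mathcal{A}$ to each $w_{ij}$ therefore gives
\begin{equation}\label{eq:AV}
\langle\phi,(\mathcal{A}V)\phi\rangle=\sum_{i<j}(8w_{ij}^2+\epsilon w_{ij})\|\partial_{ij}\phi\|^2+2\sum_{i<j<k}\frac{\sum_\alpha m_\alpha b_\alpha}{(s_1s_2s_3)^2}.
\end{equation}
Put $T_\alpha=d_\alpha+\kappa b_\alpha$. We claim that, for every triple and $\kappa=\pm1/2$,
\begin{equation}\label{eq:claim}
\sum_\alpha m_\alpha T_\alpha\geq-C\epsilon\,(s_1s_2s_3)^2\sum_\alpha\frac{b_\alpha}{s_\alpha^2}.
\end{equation}
This bounds $|\sum_\alpha m_\alpha b_\alpha|$ by $2\sum_\alpha m_\alpha d_\alpha$ plus an error term. Each pair lies in $p-2$ triples, so the error terms in \eqref{eq:square} and \eqref{eq:AV} add up to at most $C\epsilon p\langle\phi,V\phi\rangle$. Hence, \eqref{eq:claim} implies the lemma.

\emph{Step 2: The numbers $\sqrt{T_\alpha}$ are the sides of a triangle.} Complexify $H$. The three pairs generate a subgroup $SO(3)$, and we can write $K_\alpha=J_\alpha^2$ with self-adjoint $J_\alpha$ satisfying $[J_1,J_2]=\ii J_3$ and its cyclic permutations. The $SO(3)$-invariant part of $H$ does not contribute to \eqref{eq:claim}, and we discard it. On $H^3$, consider the self-adjoint operator
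\[
\mathcal{S}(\xi_1,\xi_2,\xi_3)=-\ii\,(J_2\xi_3-J_3\xi_2,\ J_3\xi_1-J_1\xi_3,\ J_1\xi_2-J_2\xi_1).
\]
It equals $(\mathcal{C}+2-\mathcal{C}')/2$, where $\mathcal{C}'$ is the Casimir operator of $H\otimes\mathbb{C}^3$. By the Clebsch-Gordan rule, an irreducible component of $H$ of dimension $2\ell+1$ contributes the eigenvalues $\ell+1$, $1$ and $-\ell$. Since $\ell\geq1$ is an integer, the operator $\mathcal{N}=(\mathcal{S}-1)(\mathcal{S}-\kappa)$ is non-negative whenever $|\kappa|\leq1$.

Let $z_\alpha\in H^3$ have the entry $J_\alpha\phi$ in position $\alpha$ and zeros elsewhere. The commutation relations show that $\mathcal{S}$ fixes $z_1+z_2+z_3$. Moreover, $\langle z_\alpha,\mathcal{S}z_\alpha\rangle=0$ and $\|\mathcal{S}z_\alpha\|^2=d_\alpha$. Thus, the vectors $v_\alpha=\mathcal{N}^{1/2}z_\alpha$ satisfy
\[
v_1+v_2+v_3=0,\qquad\|v_\alpha\|^2=T_\alpha.
\]
The choice $\kappa=-1$ shows that $d_\alpha\geq b_\alpha$. From now on, let $\kappa=\pm1/2$, so that $d_\alpha\leq2T_\alpha$. With $\theta=\operatorname{Re}\langle v_1,v_2\rangle$, we have $T_3=T_1+T_2+2\theta$ and hence
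\begin{equation}\label{eq:quad}
\sum_\alpha m_\alpha T_\alpha=s_2^2T_1+s_1^2T_2-2c_3s_1s_2\,\theta.
\end{equation}
If $\epsilon=0$, then $c_3=1$, and the right-hand side is $\|s_2v_1-s_1v_2\|^2\geq0$. This proves \eqref{eq:claim} for $\epsilon=0$.

\emph{Step 3: The case $\epsilon=1$.} By \eqref{eq:quad}, we may assume that $\theta>0$, and by symmetry that $y_1\leq y_2$. We have
\[
2\theta=-\langle\phi,(K_1K_2+K_2K_1)\phi\rangle+\kappa(b_3-b_1-b_2).
\]
The commutation relations give
\begin{align*}
[J_1,J_2J_3+J_3J_2]&=2\ii(K_3-K_2),\\
K_1K_2+K_2K_1&=2J_1K_2J_1+2(K_2-K_3).
\end{align*}
By the second identity and its counterpart with $1$ and $2$ exchanged, $\langle\phi,(K_1K_2+K_2K_1)\phi\rangle$ is at least $2(b_2-b_3)$ and at least $2(b_1-b_3)$. Therefore,
\begin{equation}\label{eq:theta}
\theta\leq2b_3\qquad\text{and}\qquad2\theta\leq\tfrac52|b_2-b_3|+\tfrac12b_1.
\end{equation}
By the first identity and by $\ii J_1=[J_2,J_3]$, both $|b_2-b_3|$ and $b_1$ are bounded by
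\[
|\langle J_3\phi,J_2J_1\phi\rangle|+|\langle J_2\phi,J_3J_1\phi\rangle|\leq\sqrt{(b_2+b_3)d_1}.
\]
Consequently, $\theta^2\leq5(b_2+b_3)T_1$.

Suppose first that $y_1\leq1$. Then $s_3=s_1c_2+c_1s_2\leq2c_1s_2\leq3s_2$. Inserting $T_2\geq\theta^2/T_1$ into \eqref{eq:quad} and completing the square, we get
\[
\sum_\alpha m_\alpha T_\alpha\geq-(c_3^2-1)s_1^2\frac{\theta^2}{T_1}\geq-\frac54s_1^2s_3^2(b_2+b_3),
\]
and \eqref{eq:claim} follows. If $y_1>1$, then $c_3\leq2c_1c_2\leq Cs_1s_2$. In this case, \eqref{eq:quad} and \eqref{eq:theta} give $\sum_\alpha m_\alpha T_\alpha\geq-2(c_3-1)s_1s_2\theta\geq-Cs_1^2s_2^2b_3$, and \eqref{eq:claim} follows again.
\end{proof}

\subsection{Empirical eigenvectors under Brownian noise}\label{sec:brownian}
For $\epsilon=0$, let $\mathcal{M}$ be the space of symmetric matrices with the metric $\tr(dX^2)$, and write $X=O\diag(x)O^T$. For $\epsilon=1$, let $\mathcal{M}$ be the cone of positive definite matrices with the metric $\tr((X^{-1}dX)^2)$, and write $X=O\diag(e^x)O^T$. Let $\Delta$ be the Laplace-Beltrami operator of $\mathcal{M}$.

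On the set of matrices with simple spectrum, the metric is $\sum_idx_i^2+2\sum_{i<j}w_{ij}^{-1}\omega_{ij}^2$, where $\omega=O^TdO$. Let $g(x)\in H$ be smooth in $x$ and satisfy (A). Then $\Phi(X)=\pi(O)g(x)$ is well defined on this set, and
\begin{equation}\label{eq:polar}
\Delta\Phi=\pi(O)\big(\mathcal{A}g-\tfrac12Vg\big),\qquad|\nabla\Phi|^2=\sum_i\|\nabla_ig\|^2+\tfrac12\langle g,Vg\rangle.
\end{equation}
These formulas express the well-known motion of eigenvalues and eigenvectors under matrix Brownian motion \cite{BY,NRW}. For $\tau>0$, we now choose
\[
R(x)=(I+\tau V(x))^{-1},\qquad g(x)=R(x)\psi,\qquad F(X)=\langle\psi,(I-R(x))\psi\rangle,
\]
and we put $\beta=\tau^{-1}+\epsilon p$.

\begin{lemma}\label{lem:resolvent}
At every $X$ with simple spectrum, we have $\|\Phi-\pi(O)\psi\|^2\leq F\leq\|\psi\|^2$ and
\[
|\Delta F|\leq C\beta F,\quad|\nabla\Phi|^2\leq C\beta F,\quad\|\Delta\Phi\|^2\leq C\beta^2F,\quad\sum_i|\nabla_iF|\leq C\beta^{1/2}F.
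\]
\end{lemma}

\begin{proof}
Since $\tau Vg=\psi-g$, we have $F=\|\psi-g\|^2+\tau\langle g,Vg\rangle$. This gives the first claim, as well as $\tau Q(g)\leq\beta F$. Put
\[
Q_i=\sum_{j\neq i}(4w_{ij}^2+\epsilon w_{ij})\|\partial_{ij}g\|^2.
\]
Lemma \ref{lem:key} yields $\tau\sum_iQ_i\leq C\beta F$. Because $w'^2=w(4w^2+\epsilon w)$, the Cauchy-Schwarz inequality gives
\[
|\langle\chi,(\nabla_iV)g\rangle|\leq Q_i^{1/2}\langle\chi,V\chi\rangle^{1/2},\qquad\chi\in H.
\]
For $\chi=R(\nabla_iV)g$, we have $\tau\langle\chi,V\chi\rangle\leq\langle\chi,(\nabla_iV)g\rangle$. Hence,
\begin{equation}\label{eq:grad}
\tau^2\sum_i\|R^{1/2}(\nabla_iV)g\|^2\leq\tau\sum_iQ_i\leq C\beta F.
\end{equation}
Since $\nabla_ig=-\tau R(\nabla_iV)g$, the bound for $|\nabla\Phi|^2$ follows from \eqref{eq:polar} and \eqref{eq:grad}. Next,
\[
\mathcal{A}R=-\tau R(\mathcal{A}V)R+2\tau^2\sum_iR(\nabla_iV)R(\nabla_iV)R.
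\]
Lemma \ref{lem:key} and \eqref{eq:grad} give $|\langle\psi,(\mathcal{A}R)\psi\rangle|\leq C\beta F$, which is the bound for $\Delta F$. This argument applies to every element of $H$, so $\pm\mathcal{A}R\preceq C\beta(I-R)$. As $0\preceq I-R\preceq I$, it follows that $\|\mathcal{A}g\|\leq C\beta F^{1/2}$. Together with $\|Vg\|\leq\beta F^{1/2}$, this bounds $\Delta\Phi$. Finally,
\[
\sum_i|\nabla_iF|\leq\tau\sum_{i\neq j}|w'(x_i-x_j)|\,\|\partial_{ij}g\|^2\leq\Big(\tau\sum_iQ_i\Big)^{1/2}\big(2\tau\langle g,Vg\rangle\big)^{1/2}\leq C\beta^{1/2}F.
\]
\end{proof}

Let $V_0$ be the value of $V$ at the point $\Lambda\in\mathcal{M}$. By \eqref{eq:a}, we have $\mathcal{L}=\sigma^2V_0$ in the denoising model ($\epsilon=0$) and $\mathcal{L}=V_0/n$ in the covariance model ($\epsilon=1$).

\begin{proposition}\label{prop:brownian}
Let $(X_t)$ be the diffusion on $\mathcal{M}$ with generator $\Delta$ and $X_0=\Lambda$, and let $O_t$ be the matrix of ordered eigenvectors of $X_t$. Then, for every $t>0$,
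\[
\E\|\pi(O_t)\psi-\psi\|^2\leq Ce^{C\epsilon pt}\big\langle\psi,tV_0(I+tV_0)^{-1}\psi\big\rangle.
\]
\end{proposition}

\begin{proof}
The matrices with a multiple eigenvalue form a finite union of submanifolds of codimension at least two, which the diffusion almost surely avoids. Hence, It\^o's formula applies to $F$ and $\Phi$. Take $\tau=t$, so that $\beta t=1+\epsilon pt$. By Lemma \ref{lem:resolvent}, $e^{-C\beta s}F(X_s)$ is a bounded supermartingale, and $\E F(X_s)\leq e^{C\beta t}F(\Lambda)$ for $s\leq t$. Using the lemma again, we get
\begin{align*}
\E\|\Phi(X_t)-\Phi(\Lambda)\|^2&\leq4\int_0^t\E|\nabla\Phi(X_s)|^2\,ds+2t\int_0^t\E\|\Delta\Phi(X_s)\|^2\,ds\\
&\leq C(\beta t)^2e^{C\beta t}F(\Lambda).
\end{align*}
It remains to insert $\|\Phi(X_t)-\pi(O_t)\psi\|^2\leq F(X_t)$ and $\|\Phi(\Lambda)-\psi\|^2\leq F(\Lambda)$.
\end{proof}

\begin{proof}[of Theorem \ref{thm:den}]
Let $\epsilon=0$ and $t=\sigma^2$. Under $\mathbb{P}_U$, the observation has the law of $UX_tU^T$, so $\hat U$ has the law of $UO_t$, up to signs. The integrated risk of $\psi(\hat U)$ is therefore $\E\|\pi(O_t)\psi-\psi\|^2$. By Proposition \ref{prop:brownian}, it is at most $C\mathcal{V}(\psi)$.
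\end{proof}

For the covariance model, we also need a crude bound that can be used on rare events. For positive definite matrices, let $r(X,X')=\|\log(X^{-1/2}X'X^{-1/2})\|_\infty$. This is the smallest $r$ with $e^{-r}X\preceq X'\preceq e^rX$, so it satisfies the triangle inequality.

\begin{lemma}\label{lem:crude}
Let $\epsilon=1$. For almost every $X=O\diag(e^x)O^T\in\mathcal{M}$,
\[
\|\pi(O)\psi-\psi\|\leq Ce^{C\sqrt p\,r(\Lambda,X)}\langle\psi,V_0\psi\rangle^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $r=r(\Lambda,X)$ and $\tau=1/p$. For almost every $X$, the geodesic
\[
s\mapsto\Lambda^{1/2}(\Lambda^{-1/2}X\Lambda^{-1/2})^s\Lambda^{1/2},\qquad0\leq s\leq1,
\]
consists of matrices with simple spectrum. Its speed is at most $\sqrt p\,r$, and $|dx_i/ds|\leq r$ along it. By the last bound of Lemma \ref{lem:resolvent}, we have $F\leq e^{C\sqrt p\,r}F(\Lambda)$ on the geodesic. The bound for $\nabla\Phi$ then gives $\|\Phi(X)-\Phi(\Lambda)\|\leq Cpr\,e^{C\sqrt p\,r}F(\Lambda)^{1/2}$. The claim follows from $F(\Lambda)\leq\langle\psi,V_0\psi\rangle/p$ and the first bound of Lemma \ref{lem:resolvent}.
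\end{proof}

\subsection{Changing the degrees of freedom}\label{sec:transfer}
From now on, $\epsilon=1$. For real $\nu>p-1$, let $\mathcal{W}(\nu,\Sigma)$ be the Wishart distribution, with expectation denoted by $\E_{\nu,\Sigma}$. Its density with respect to the Riemannian volume of $\mathcal{M}$ is
\[
k_\nu(\Sigma,S)=c_{\nu,p}\det(\Sigma^{-1}S)^{\nu/2}\exp\big(-\tr(\Sigma^{-1}S)/2\big).
\]
We write $Df$ for the Euclidean gradient, so that $|\nabla f|^2=\tr(S\,Df\,S\,Df)$. The next lemma shows that an estimator can be transferred to slightly fewer degrees of freedom without changing its mean. Its proof uses the reproducing kernel approach to unbiased estimation \cite{P}.

\begin{lemma}\label{lem:transfer}
Let $p+1<\nu'<\nu\leq\nu'+1/p$, and let $f:\mathcal{M}\to\R$ be bounded and continuously differentiable. Put $\mathcal{E}_\Sigma(f)=\E_{\nu,\Sigma}\tr(\Sigma\,Df\,S\,Df)$. Then there is a measurable function $\tilde f$ such that, for every $\Sigma$ with $\mathcal{E}_\Sigma(f)<\infty$,
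\[
\E_{\nu',\Sigma}\tilde f=\E_{\nu,\Sigma}f,\qquad\E_{\nu',\Sigma}\tilde f^2\leq\E_{\nu,\Sigma}f^2+\frac{2(\nu-\nu')}{\nu'-p-1}\,\mathcal{E}_\Sigma(f).
\]
\end{lemma}

\begin{proof}
We use the following result of Faraut and Kor\'anyi \cite{FK}. The space of polynomials on symmetric $p\times p$ matrices is a direct sum of finite-dimensional Hilbert spaces $\mathcal{Z}_\mu$, indexed by Young diagrams $\mu$ with at most $p$ rows. The elements of $\mathcal{Z}_\mu$ are homogeneous of degree $|\mu|$, and the reproducing kernels $z_\mu$ of these spaces satisfy
\begin{equation}\label{eq:FK}
\det(I-ZZ')^{-\nu/2}=\sum_\mu[\nu]_\mu\,z_\mu(Z,Z'),\qquad[\nu]_\mu=\prod_{(i,j)\in\mu}\frac{\nu-i+2j-1}{2},
\end{equation}
for all $\nu$ and $\|Z\|_\infty,\|Z'\|_\infty<1$.

Fix $\Sigma$ with $\mathcal{E}_\Sigma(f)<\infty$. After a congruence, $\Sigma=I$. For $\|Z\|_\infty<1$, the likelihood ratio of $\mathcal{W}(\nu,I+Z)$ to $\mathcal{W}(\nu,I)$ is
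\[
\ell_Z(S)=\det(I+Z)^{-\nu/2}\exp\big(\tr(\hat ZS)/2\big),\qquad\hat Z=Z(I+Z)^{-1}.
\]
From $I-\hat Z-\hat Z'=(I+Z)^{-1}(I-ZZ')(I+Z')^{-1}$, we see that $\E_{\nu,I}\ell_Z\ell_{Z'}$ is the kernel \eqref{eq:FK}. By uniqueness of Laplace transforms, the $\ell_Z$ span a dense subspace of $L^2(\mathcal{W}(\nu,I))$. Hence, the map that sends $f$ to the function $G(Z)=\E_{\nu,I+Z}f$ is an isometry onto the Hilbert space with this kernel. This space consists of all $G=\sum_\mu G_\mu$, $G_\mu\in\mathcal{Z}_\mu$, for which
\[
\|G\|_\nu^2=\sum_\mu\|G_\mu\|^2/[\nu]_\mu<\infty.
\]

Let $\mathcal{E}(\cdot,\cdot)$ be the bilinear form belonging to $\mathcal{E}_I$. Since $D\ell_Z=\hat Z\ell_Z/2$, we have $2\mathcal{E}(f,\ell_Z)=\E_{\nu,I+Z}\tr(Df\,S\hat Z)$. Apply the congruence by $I+s\hat Z/2$ to $S\sim\mathcal{W}(\nu,I+Z)$. It changes $I+Z$ into $I+Z+sZ+O(s^2)$. Differentiating at $s=0$ gives
\[
2\mathcal{E}(f,\ell_Z)=\frac{d}{ds}G\big((1+s)Z\big)\Big|_{s=0}.
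\]
The same identity holds for polynomials in place of $f$. The terms of degree $k$ in the Taylor series of $\ell_Z$ in $Z$ are polynomials in $S$. They span the preimage $H_k$ of $\bigoplus_{|\mu|=k}\mathcal{Z}_\mu$ under the isometry. Comparing Taylor coefficients, we get $2\mathcal{E}(f,q)=k\,\E_{\nu,I}fq$ for $q\in H_k$, and the $H_k$ are orthogonal for $\mathcal{E}$. Bessel's inequality for $\mathcal{E}$ now yields
\begin{equation}\label{eq:bessel}
\sum_\mu|\mu|\,\|G_\mu\|^2/[\nu]_\mu\leq2\mathcal{E}_I(f).
\end{equation}

Put $\eta=\nu-\nu'$ and $b=\nu'-p-1$. List the boxes of $\mu$ column by column. The $k$-th box $(i,j)$ has $j\geq k/p$, and so $\nu'-i+2j-1\geq b+k\eta$. Hence,
\[
\frac{[\nu]_\mu}{[\nu']_\mu}\leq\prod_{k=1}^{|\mu|}\frac{b+(k+1)\eta}{b+k\eta}\leq1+\frac{\eta|\mu|}{b}.
\]
With \eqref{eq:bessel}, this gives $\|G\|_{\nu'}^2\leq\E_{\nu,I}f^2+2\eta\,\mathcal{E}_I(f)/b$. We now invert the isometry for $\nu'$ and undo the congruence. The result is a function $\tilde f_\Sigma$ that obeys the claimed bound at $\Sigma$ and satisfies $\E_{\nu',\Sigma'}\tilde f_\Sigma=\E_{\nu,\Sigma'}f$ for all $0\prec\Sigma'\prec2\Sigma$. Any two of these open sets of matrices $\Sigma'$ intersect. By uniqueness of Laplace transforms, $\tilde f_\Sigma$ does not depend on $\Sigma$, up to null sets.
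\end{proof}

\subsection{End of proof of Theorem \ref{thm:cov}}
In this section, constants depend only on $\gamma$, and $n$ is large in terms of $\gamma$. It suffices to show that
\begin{equation}\label{eq:goal}
\mathcal{R}(\psi)\leq\frac{C}{n}\langle\psi,V_0\psi\rangle=C\langle\psi,\mathcal{L}\psi\rangle.
\end{equation}
Indeed, applying \eqref{eq:goal} to $\phi=(I+\mathcal{L})^{-1}\psi$, which satisfies (A), gives $\mathcal{R}(\psi)\leq2\|\psi-\phi\|^2+2\mathcal{R}(\phi)\leq C\mathcal{V}(\psi)$.

\emph{Step 1: An interpolation.} Let $\nu\geq n$ and $t\geq0$. Let $U$ be Haar distributed and independent of the diffusion of Proposition \ref{prop:brownian}, and put $\Sigma_t=UX_tU^T$. Given these variables, draw $S\sim\mathcal{W}(\nu,\Sigma_t)$. Define
\[
f(S)=\E[\psi(U)\,|\,S],\qquad m(\nu,t)=\E(\psi(U)-f(S))^2.
\]
By sufficiency, $m(n,0)=\mathcal{R}(\psi)$. We have $f=\rho_\psi/\rho$ and $m=\|\psi\|^2-\int\rho_\psi^2/\rho$, where
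\[
\rho(\cdot)=\E\,k_\nu(\Sigma_t,\cdot),\qquad\rho_\psi(\cdot)=\E\,\psi(U)k_\nu(\Sigma_t,\cdot).
\]
The kernel $k_\nu$ depends only on the logarithms $x$ of the eigenvalues of $\Sigma^{-1}S$, and $\mathcal{A}$ is invariant under $x\mapsto-x$. Hence, $\Delta_\Sigma k_\nu=\Delta_Sk_\nu$, and both $\rho$ and $\rho_\psi$ solve the heat equation in $(t,S)$. As functions of $(\nu,t)$, they are continuously differentiable in $L^1(\mathcal{M})$. Since $f$ is bounded by $\sup|\psi|$, the function $m$ is continuously differentiable too. Now
\[
(\partial_t-\Delta)(\rho_\psi^2/\rho)=-2\rho|\nabla f|^2.
\]
The gradient of $\rho_\psi^2/\rho$ is integrable and $\mathcal{M}$ is complete, so integration gives
\begin{equation}\label{eq:dt}
\partial_tm=2\,\E|\nabla f(S)|^2.
\end{equation}

Let $Y=\exp r(\Sigma_t,S/\nu)$. Then $\Sigma_t\preceq YS/\nu$, and hence $\E\,\mathcal{E}_{\Sigma_t}(f)\leq\nu^{-1}\E\,Y|\nabla f|^2$. Step 2 shows that this is finite. We use the function $\tilde f$ of Lemma \ref{lem:transfer} as an estimator for $\nu'$ degrees of freedom. It has the same conditional mean as $f$ given $(U,\Sigma_t)$. Therefore,
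\[
m(\nu',t)\leq m(\nu,t)+\frac{2(\nu-\nu')}{\nu(\nu'-p-1)}\,\E\,Y|\nabla f|^2.
\]
Let $M\geq1$ and $M'=2M/(1-\gamma)$. Letting $\nu'\uparrow\nu$ and using \eqref{eq:dt}, we obtain
\begin{equation}\label{eq:dnu}
-\partial_\nu m\leq\frac{M'}{\nu^2}\,\partial_tm+B,\qquad B=\E\big[Y\mathbf{1}_{\{Y>M\}}|\nabla f(S)|^2\big].
\end{equation}

\emph{Step 2: The term $B$.} If $S_0\sim\mathcal{W}(\nu,I)$ and $e$ is a unit vector, then $e^TS_0e\sim\chi^2_\nu$ and $1/(e^TS_0^{-1}e)\sim\chi^2_{\nu-p+1}$. Taking a $1/4$-net of the sphere with at most $9^p$ points, we get
\begin{equation}\label{eq:Y}
\E Y^q\leq9^pC^q\qquad\text{for all integers }1\leq q\leq(1-\gamma)\nu/4.
\end{equation}
By \eqref{eq:Y} with the largest such $q$, we can fix $M=M(\gamma)$ such that
\[
\E Y^4\mathbf{1}_{\{Y>M\}}\leq9^{-4\nu}.
\]
Let $t\leq T=M'/n$, and note that $pT\leq M'$.

The function $\Gamma(X)=\tr(\Lambda^{-1}X)+\tr(\Lambda X^{-1})$ dominates $\exp r(\Lambda,X)$. By invariance under congruences and the formula for $\mathcal{A}$, it satisfies $\Delta\Gamma\leq p\Gamma$ and $|\nabla\Gamma|\leq\Gamma$. It\^o's formula thus gives
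\begin{equation}\label{eq:Gamma}
\E\exp(q\,r(\Lambda,X_t))\leq(2p)^qe^{(qp+q^2)t},\qquad q\geq1.
\end{equation}
Let $\hat U$ be the matrix of ordered eigenvectors of $S$, and put $\delta=\|\pi(U^T\hat U)\psi-\psi\|$. We apply Lemma \ref{lem:crude} to $U^TSU/\nu$ and use the triangle inequality for $r$. Since $Y$ is independent of $X_t$, the bounds \eqref{eq:Y} and \eqref{eq:Gamma} with $q$ of order $\sqrt p$ yield
\begin{equation}\label{eq:delta}
\E\delta^4\leq9^pe^{C\sqrt\nu\log\nu}\langle\psi,V_0\psi\rangle^2.
\end{equation}

In orthonormal coordinates at $S$, the gradient of $\log k_\nu(\Sigma_t,\cdot)$ is $(\nu I-S^{1/2}\Sigma_t^{-1}S^{1/2})/2$. The gradient of $f$ is the conditional covariance of this matrix and $\psi(U)$ given $S$. Because $\|S^{1/2}\Sigma_t^{-1}S^{1/2}\|_2^2\leq p\nu^2Y^2$, we get
\[
|\nabla f(S)|^2\leq p\nu^2\,\E[Y^2\,|\,S]\ \E\big[(\psi(\hat U)-\psi(U))^2\,\big|\,S\big].
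\]
Let $l$ be the vector of eigenvalues of $S$. By orthogonal invariance, the conditional law of $Y$ given $S$ depends only on $l$. Moreover, $U$ is independent of $U^TSU$, so that $\E[(\psi(\hat U)-\psi(U))^2\,|\,l]=\E[\delta^2\,|\,l]$. It follows that
\[
B\leq p\nu^2\,\E\Big[\E[Y\mathbf{1}_{\{Y>M\}}\,|\,l]\ \E[Y^2\,|\,l]\ \E[\delta^2\,|\,l]\Big].
\]
H\"older's inequality with exponents $4,4,2$, together with \eqref{eq:Y} and \eqref{eq:delta}, now gives
\begin{equation}\label{eq:B}
B\leq9^{-\nu+3p/4}e^{C\sqrt\nu\log\nu}\langle\psi,V_0\psi\rangle\leq e^{-\nu/2}\langle\psi,V_0\psi\rangle
\end{equation}
for all $\nu\geq n$, provided that $n$ is large enough.

\emph{Step 3: Conclusion.} Let $t(\nu)=M'(1/n-1/\nu)\in[0,T]$. By \eqref{eq:dnu} and \eqref{eq:B},
\[
\frac{d}{d\nu}m(\nu,t(\nu))\geq-e^{-\nu/2}\langle\psi,V_0\psi\rangle.
\]
Since $m$ is non-decreasing in $t$, we conclude that
\[
m(n,0)\leq\limsup_{\nu\to\infty}m(\nu,T)+2e^{-n/2}\langle\psi,V_0\psi\rangle.
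\]
Finally, $m(\nu,T)$ is at most the risk of $\psi(\hat U)$. As $\nu\to\infty$, the matrix $S/\nu$ converges in probability to $\Sigma_T$, which has simple spectrum. Hence, this risk converges to $\E\|\pi(O_T)\psi-\psi\|^2$. By Proposition \ref{prop:brownian}, the limit is at most $CT\langle\psi,V_0\psi\rangle$. This proves \eqref{eq:goal}.\qed

\section{Applications}\label{sec:applications}
In this section, we consider either the model \eqref{eq:den}, or the model \eqref{eq:cov} under the conditions of Theorem \ref{thm:cov}. The constant $C$ is absolute in the first case and depends only on $\gamma$ in the second.

\subsection{Eigenspaces and matrix functions}
For $f\in\R^p$, let $\psi_f(U)=\sum_if_iu_iu_i^T$. This covers all spectral projectors and all functions of $U\Lambda U^T$. Define
\begin{align*}
I(f)=\max\Big\{\sum_{i<j}x_{ij}(f_i-f_j)^2\ :\ &0\leq x_{ij}=x_{ji}\leq2a_{ij}\quad\text{for all }i\neq j,\\
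&\textstyle\sum_{j\neq i}x_{ij}\leq1\quad\text{for all }i\Big\}.
\end{align*}

\begin{corollary}\label{cor:spectral}
For every $\Lambda$ and every $f\in\R^p$,
\[
\tfrac13I(f)\leq\inf_{\hat\psi}\sup_{U\in O(p)}\E_U\|\hat\psi-\psi_f(U)\|_2^2\leq C\,I(f).
\]
\end{corollary}

If $f$ is the indicator of $\{1,\dots,d\}$, then the lower bound is that of Theorem \ref{thm:W}, which is therefore sharp.

\begin{example}
Let $f$ be the indicator of an arbitrary set $\mathcal{I}\subseteq\{1,\dots,p\}$. By the max-flow min-cut theorem, the minimax risk for the projector $\sum_{i\in\mathcal{I}}u_iu_i^T$ is of order
\[
\min_{\mathcal{J}\subseteq\{1,\dots,p\}}\Big(|\mathcal{J}|+\sum_{i\in\mathcal{I}\setminus\mathcal{J}}\ \sum_{j\notin\mathcal{I}\cup\mathcal{J}}a_{ij}\Big).
\]
One gives up the eigenvectors in $\mathcal{J}$ and pays the inverse Fisher information for the remaining pairs.
\end{example}

\subsection{Tests}
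Since $\psi$ need not be smooth, our results also apply to decision problems. Suppose that the $\lambda_i$ are distinct, and let $E\subseteq O(p)$ be a measurable set whose indicator satisfies (A). Let $\operatorname{err}(E)$ be the smallest error probability, under the uniform prior, of a rule that decides whether $U\in E$. Let $(U_s)$ be the Brownian motion of the Fisher metric, that is, the diffusion on $O(p)$ with generator $-\mathcal{L}$, started from the Haar measure.

\begin{corollary}\label{cor:test}
For every such set $E$,
\[
\tfrac12\,\mathbb{P}(U_0\in E,\ U_1\notin E)\leq\operatorname{err}(E)\leq C\,\mathbb{P}(U_0\in E,\ U_1\notin E).
\]
\end{corollary}

Thus, a question about the eigenvectors can be answered from the data if and only if its answer is stable under this Brownian motion for one unit of time.

\section{Proofs for Section \ref{sec:applications}}
\subsection{A doubly stochastic matrix}
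Let the $\lambda_i$ be distinct. We have $\mathcal{L}\psi_f=\psi_{Nf}$, where $(Nf)_i=2\sum_{j\neq i}a_{ij}(f_i-f_j)$. As $N$ is a graph Laplacian, the matrix $G=(I+N)^{-1}$ is symmetric and doubly stochastic. Consequently,
\begin{equation}\label{eq:Vf}
\mathcal{V}(\psi_f)=f^T(I-G)f=\sum_{i<j}G_{ij}(f_i-f_j)^2.
\end{equation}

\begin{lemma}\label{lem:G}
For $i\neq j$, we have $G_{ij}\leq4a_{ij}/(1-p/n)$ in the model \eqref{eq:cov} with $p<n$, and $G_{ij}\leq4a_{ij}$ in the model \eqref{eq:den}.
\end{lemma}

\begin{proof}
Consider the covariance model, and let $J$ be the matrix of all ones. Since $(\lambda_i/\lambda_j+\lambda_j/\lambda_i)/2=1+1/(2na_{ij})$, the symmetric part of $\Lambda(I+N)\Lambda^{-1}$ is
\[
I+N-(J-I)/n\succeq I+N-J/n\succ0.
\]
If a matrix has a positive definite symmetric part $\Xi$, then the symmetric part of its inverse is at most $\Xi^{-1}$. Because $NJ=0$, the symmetric part of $\Lambda G\Lambda^{-1}$ is therefore at most $(I+N-J/n)^{-1}=G+J/(n-p)$. In other words, the matrix with diagonal entries $1/(n-p)$ and off-diagonal entries
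\[
\frac{1}{n-p}-\frac{G_{ij}}{2na_{ij}}
\]
is positive semi-definite. Its off-diagonal entries are thus at least $-1/(n-p)$, which is the first claim. The second follows by applying the first to the eigenvalues $1+\lambda_i/(\sigma\sqrt n)$ and letting $n\to\infty$.
\end{proof}

\subsection{End of proofs of the corollaries}
\begin{proof}[of Corollary \ref{cor:spectral}]
By Remark \ref{rem:minimax} and Theorems \ref{thm:den} and \ref{thm:cov}, it suffices to show that $I(f)/3\leq\mathcal{V}(\psi_f)\leq CI(f)$. By continuity, we may assume that the $\lambda_i$ are distinct. Lemma \ref{lem:G} shows that $x_{ij}=G_{ij}/C$ is feasible, so the upper bound follows from \eqref{eq:Vf}. For the lower bound, let $g=Gf$ and use
\[
(f_i-f_j)^2\leq3(f_i-g_i)^2+3(f_j-g_j)^2+3(g_i-g_j)^2.
\]
For every feasible $(x_{ij})$, this gives
\[
\sum_{i<j}x_{ij}(f_i-f_j)^2\leq3\|f-g\|^2+3g^TNg=3\mathcal{V}(\psi_f).
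\]
\end{proof}

\begin{proof}[of Corollary \ref{cor:test}]
Let $\psi=\mathbf{1}_E$, and let $\eta$ be the posterior probability of $E$. Then $\operatorname{err}(E)=\E\min(\eta,1-\eta)$ and $\mathcal{R}(\psi)=\E\,\eta(1-\eta)$, so that $\mathcal{R}(\psi)\leq\operatorname{err}(E)\leq2\mathcal{R}(\psi)$. Moreover,
\[
\mathbb{P}(U_0\in E,\ U_1\notin E)=\langle\psi,(I-e^{-\mathcal{L}})\psi\rangle.
\]
This lies between $\mathcal{V}(\psi)$ and $2\mathcal{V}(\psi)$, because $y/(1+y)\leq1-e^{-y}\leq2y/(1+y)$ for $y\geq0$. The claim follows from Theorems \ref{thm:den} and \ref{thm:cov}.
\end{proof}

\end{document}
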